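\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}
\title{Superlogarithmic Growth of Integral Points on Log K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

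\begin{abstract}
We disprove Harpaz's conjecture on the growth of integral points on log K3
surfaces of geometric Picard rank zero, over every ring of $S$-integers with
infinitely many units. We then show that logarithmic growth on log K3 surfaces
cannot in general be restored by removing a thin set. We give a smooth affine
cubic surface over $\Z$, with only finitely many $\bA^1$-curves defined over
$\Q$, on which the number of integer points of height at most $B$ outside any
given thin set exceeds every power of $\log B$. Thus the conjecture of Browning
and Wilsch fails with any exponent and any thin exceptional set. The points come
from cyclotomic factorizations and the \'etale endomorphisms of a Pell surface,
and the $\bA^1$-curves are controlled by the periods of a Looijenga pair.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent All varieties are defined over number fields, and ``simply connected''
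refers to the space of complex points.

\subsection{Main results}
A \emph{log K3 surface} is a simply connected surface $U=Y\setminus D$, where
$Y$ is smooth and projective and $D\in|-K_Y|$ has simple normal crossings. An
\emph{$\bA^1$-curve} on an affine surface is the image of a non-constant
morphism from the affine line over $\Qbar$. Such a curve can carry $B^c$
integral points of height at most $B$, with $c>0$. Away from these curves, the
integral points of a log K3 surface are expected to grow at most like a power of
$\log B$. This expectation has been stated in two precise forms.

The first is due to Harpaz \cite[Conjecture 1.2]{Ha}. Let $K$ be a number field
and $S$ a finite set of places containing the infinite ones. Let $\cX$ be a
smooth separated $\cO_S$-scheme whose generic fiber $X$ is a log K3 surface with
$\Pic(X_{\overline K})=0$, and let $H$ be a height associated with an ample
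divisor on a compactification of $X$. For a dense open subset $X^\circ\subset X$,
put
\[
N(X^\circ,B)=\#\{P\in\cX(\cO_S)\cap X^\circ(K): H(P)\le B\}.
\]
The conjecture asserts that $N(X^\circ,B)=O((\log B)^b)$ for some $X^\circ$ and
some $b$.

Our lower bounds are given by the function
\[
\cE(B)=\exp\Bigl((\log B)^{1/(3\log\log\log B)}\Bigr),
\]
which grows faster than every power of $\log B$.

\begin{thm}\label{thm:harpaz}
The affine scheme
\[
\cX:\quad xyz=x+y+1
\]
is smooth over $\cO_S$, and its generic fiber $X$ is a log K3 surface with
trivial geometric Picard group. If $|S|=1$, then $\cX(\cO_S)$ is not Zariski
dense. If $|S|\ge2$, then for every $H$ and every dense open $X^\circ\subset X$,
\[
N(X^\circ,B)\ge\cE(B)\quad\text{for all sufficiently large }B.
\]
\end{thm}

So Harpaz's conjecture is false whenever $\cO_S^*$ is infinite, for example over
$\Z[\sqrt2]$ and over $\Z[1/2]$.

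The second form is due to Browning and Wilsch \cite[Conjecture 1.1]{BW}. It
concerns smooth log K3 cubic surfaces $U\subset\bA^3$ with integer coefficients.
Write $|P|$ for the maximum of the absolute values of the coordinates of $P$.
The conjecture asserts that the number of $P\in U(\Z)$ with $|P|\le B$ which lie
on no $\bA^1$-curve defined over $\Z$ is $O((\log B)^{\rho_U+b})$. Here $\rho_U$
is the Picard number of $U$ over $\Q$, and $b\le 2$ is the largest number of
components of the real boundary through one real point.

The points used for Theorem \ref{thm:harpaz} come from units of $\cO_S$, and they
form a thin set in the following sense.

\begin{defn}
A set of rational points on a geometrically integral surface $U$ over $K$ is
\emph{thin} if it is contained in a finite union
$Z_0(K)\cup\bigcup_i\pi_i(W_i(K))$. Here $Z_0\subsetneq U$ is closed, and each
$\pi_i:W_i\to U$ is a dominant morphism of degree at least $2$ from an integral
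surface.
\end{defn}

Manin's conjecture is usually stated after the removal of a thin set, so it is
natural to ask whether the same modification gives a correct statement for log
K3 surfaces. Our main result is that it does not, even for cubic surfaces over
$\Z$.

\begin{thm}\label{thm:main}
Let $U\subset\bA^3$ be the cubic surface
\begin{equation}\label{eq:cubic}
(z+1)x^2-2(z-1)y^2=(z-3)(z+17)(7z-9).
\end{equation}
\begin{enumerate}
\item The closure of $U$ in $\bP^3$ is smooth, its boundary consists of a line
and a conic meeting transversally, and $U$ is a log K3 surface.
\item Only finitely many $\bA^1$-curves on $U$ are defined over $\Q$.
\item For every thin set $Z\subset U(\Q)$ and all sufficiently large $B$,
\[
\#\{P\in U(\Z)\setminus Z: |P|\le B\}\ge\cE(B).
\]
\end{enumerate}
\end{thm}

By (2), the set $Z$ in (3) may be taken to contain all the points that Browning
and Wilsch remove. Their conjecture predicts $O((\log B)^7)$ points for
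\eqref{eq:cubic}. The theorem shows that this bound remains false if we enlarge
the exponent and remove any further thin set. It also shows that $U(\Z)$ is not
thin, so that $U$ satisfies the hypotheses of the asymptotic prediction
\cite[Heuristic 1.2]{BW}.

\begin{remark}
Since $\cE(B)=B^{o(1)}$, our results are compatible with upper bounds of the
form $O(B^\epsilon)$. They do not decide Harpaz's conjecture in general when
$|S|=1$. They also do not apply to surfaces with smooth boundary, such as
$x^3+y^3+z^3=k$.
\end{remark}

\subsection{Connections to other works}

\subsubsection{Logarithmic growth}
Asymptotic formulas of order $(\log B)^2$ were proved by Zagier \cite{Za} for
the Markoff surface, and by Baragar and Umeda \cite{BU} for some smooth surfaces
of Markoff type. A circle method heuristic and numerical data are given in
\cite{BW}. Harpaz \cite{Ha} classified the log K3 surfaces of geometric Picard
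rank zero that have an ample anticanonical boundary. They are the twisted forms
of the surface in Theorem \ref{thm:harpaz}. He proved that the integer points on
any model over $\Z$ of the split form are not Zariski dense, and he gave a
twisted form on which they are dense. Thus the case $\cO_S=\Z$ of Theorem
\ref{thm:harpaz} is his.

\subsubsection{Thin sets}
The need for Zariski dense exceptional sets in Manin's conjecture was discovered
by Batyrev and Tschinkel \cite{BT}; see \cite{Pe} for the formulation with thin
sets. Corvaja and Zannier \cite{CZ} introduced the method of proving that a set
is not thin by comparing branch curves with two fibrations on a simply connected
surface. It was adapted to integral points on cubic surfaces by Coccia \cite{Co};
see also Alessandr\`i and Loughran \cite{AL}. Proposition \ref{prop:notthin} is a
variant of this method. We move points along one of the fibrations by polynomial
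maps, which keeps their heights under control.

\subsubsection{Pell surfaces}
The surfaces $u^2-g(z)v^2=1$ were studied by Koll\'ar \cite{Ko}. Their
endomorphisms given by Chebyshev polynomials come from the classical group law
on the solutions of Pell's equation. Non-proper \'etale endomorphisms built from
Chebyshev polynomials also appear in work of Dubouloz and Palka \cite{DP}.

\subsubsection{Divisors of recurrence sequences}
It is well known that $a^k-1$ has very many divisors when $k$ is highly
composite. For $a=2$, see Kova\v c and Luca \cite[\S2]{KL}, who deduce this from
the theorem of Bang on primitive prime divisors. This fact is the source of the
function $\cE$. We use an elementary version of it which allows congruence
conditions.

\subsection{Outline of the paper}
Section \ref{sec:cyclotomic} contains the cyclotomic estimates and the proof of
Theorem \ref{thm:harpaz}. In Section \ref{sec:periods}, we compute periods of the
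compactification of \eqref{eq:cubic}. Their valuations at a prime above $7$ force
every $\bA^1$-curve over $\Q$ into a fiber of one of three conic bundles.

In Section \ref{sec:pell}, we construct a birational morphism to $U$ from a Pell
surface $V$, together with a set of special integer points on $V$. Section
\ref{sec:thin} shows that, for any thin set, some endomorphism of $V$ moves a
whole congruence class containing a special point off that set. In Section
\ref{sec:count}, we count the special points in such a class and prove Theorem
\ref{thm:main}.

\section{Cyclotomic Divisors and Harpaz's Conjecture}\label{sec:cyclotomic}

Let $\Phi_d$ be the $d$-th cyclotomic polynomial, and let $\tau(k)$ be the number
of positive divisors of $k$. For a set $I$ of positive divisors of $k$, put
\[
f_I(T)=\prod_{d\in I}\Phi_d(T).
\]
These are $2^{\tau(k)}$ divisors of $T^k-1$ in $\Z[T]$, with pairwise different
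sets of roots. The \emph{length} of a Laurent polynomial is the sum of the
absolute values of its coefficients. Since $f_I$ is a product of at most $k$
factors $T-\zeta$ with $|\zeta|=1$, its length is at most $2^k$.

\begin{lem}\label{lem:distinct}
Distinct elements of $\Z[T^{\pm1}]$ of length at most $2^k$ take distinct values
at every $\theta\in\bC$ with $|\theta|>2^{k+1}$.
\end{lem}

\begin{proof}
Let $T^e$ be the highest monomial occurring in their difference. At $\theta$,
the corresponding term has absolute value at least $|\theta|^e$. The sum of the
other terms has absolute value at most $2^{k+1}|\theta|^{e-1}$.
\end{proof}

\begin{lem}\label{lem:k}
Fix an integer $N\ge1$ and a real number $A>0$. For all sufficiently large $B$,
there is an integer $k$ coprime to $N$ such that
\[
Ak^2\le\log B\qquad\text{and}\qquad\tau(k)\ge A\log\cE(B).
\]
\end{lem}

\begin{proof}
Let $k$ be the product of the primes $p\le0.49\log\log B$ that do not divide $N$.
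By the prime number theorem,
\[
k^2=(\log B)^{0.98+o(1)},\qquad
\log\tau(k)=\bigl(0.49\log2+o(1)\bigr)\frac{\log\log B}{\log\log\log B}.
\]
The lemma follows because $0.49\log 2>1/3$.
\end{proof}

We will use the following standard observation several times.

\begin{lem}\label{lem:pi1}
A birational morphism between smooth complex varieties is surjective on
fundamental groups.
\end{lem}

\begin{proof}
It is an isomorphism over a dense Zariski open subset of the target. The
fundamental group of that subset surjects onto the fundamental group of the
target.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harpaz}]
The partial derivatives $yz-1$, $xz-1$, $xy$ have no common zero over any field,
so $\cX$ is smooth. Blow up $\bP^2$ at the affine points $(0,-1)$ and $(-1,0)$,
with exceptional curves $E_1,E_2$. Then $X$ is the complement of the strict
transform of the coordinate triangle, which is an anticanonical divisor with
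simple normal crossings. If $\Lambda$ is the class of a line, its components have
classes $\Lambda-E_1$, $\Lambda-E_2$, $\Lambda$. These form a basis of the Picard
group, so $\Pic(X_{\overline K})=0$. The fundamental group of the torus
$\{xy\ne0\}\subset X$ is generated by small loops around $E_1$ and $E_2$. Hence
$X$ is simply connected by Lemma \ref{lem:pi1}.

Suppose that $|S|=1$. Then $\cO_S$ is a discrete subring of $\bC$. If
$|x|,|y|\ge3$, then $|xy|>|x|+|y|+1$, so $|z|<1$ and $z=0$. Otherwise $x$ or $y$
belongs to a fixed finite set. Thus $\cX(\cO_S)$ lies on finitely many curves.

Suppose now that $|S|\ge2$. There are an element $\eta\in\cO_S^*$ and an
embedding $K\subset\bC$ with $|\eta|>2$. Indeed, we can take a power of a unit of
infinite order in $\cO_K$, or a generator of a large principal power of a prime
in $S$.

Let $h$ be the absolute logarithmic Weil height. On a dense open set, a
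projective embedding of a compactification of $X$ is given by polynomials in
$x,y$. Hence there are a nonzero $R\in K[x,y]$ and a constant $c$ with the
following property. Every $P=(x,y,z)\in X(K)$ with $R(x,y)\ne0$ lies in $X^\circ$
and satisfies
\[
\log H(P)\le c\,(1+h(x)+h(y)).
\]

Given $k\ge1$, put $\theta=\eta^{k+1}$. For each set $I$ of divisors of $k$, put
\[
x=-\theta^k,\qquad y=f_I(\theta),\qquad z=\frac1x\Bigl(1+\frac{1+x}{y}\Bigr).
\]
Here $x$ is a unit and $y$ divides $1+x=1-\theta^k$, so $(x,y,z)\in\cX(\cO_S)$.
These $2^{\tau(k)}$ points are distinct by Lemma \ref{lem:distinct}. For large
$k$ the polynomial $R(x,\cdot)$ is nonzero, so $R$ vanishes at no more than
$\deg R$ of them. Finally,
\[
h(x)=k(k+1)h(\eta),\qquad h(y)\le k(k+1)h(\eta)+k\log2.
\]
We obtain at least $2^{\tau(k)}-\deg R$ points of $\cX(\cO_S)\cap X^\circ(K)$
with $\log H=O(k^2)$. Now apply Lemma \ref{lem:k} with $N=1$ and $A$ sufficiently
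large.
\end{proof}

\section{Periods and Affine Lines on the Cubic Surface}\label{sec:periods}

\subsection{The compactification}
Put
\[
F(z,w)=(z-3w)(z+17w)(7z-9w),\qquad F(z)=F(z,1).
\]
The closure $Y\subset\bP^3$ of $U$ is defined by
\[
G=(z+w)x^2-2(z-w)y^2-F(z,w)=0.
\]
Its boundary $D=\{w=0\}\in|-K_Y|$ is the union of the line and the smooth conic
\[
L=\{w=z=0\},\qquad C=\{w=0,\ x^2-2y^2=7z^2\}.
\]
They meet transversally at the two points $[\pm\sqrt2:1:0:0]$.

\begin{lem}\label{lem:smooth}
The surface $Y$ is smooth.
\end{lem}

\begin{proof}
At a singular point, $G_x=G_y=0$ gives $(z+w)x=(z-w)y=0$, and then $G=0$ gives
$F(z,w)=0$. Suppose that $(z,w)\ne(0,0)$. Then $z\ne\pm w$, so $x=y=0$, and
$G_z=G_w=0$ says that $F$ has a multiple root. This is false. If $z=w=0$, then
$G_z=x^2-2y^2$ and $G_w=x^2+2y^2$ cannot both vanish.
\end{proof}

Thus $(Y,D)$ is a Looijenga pair. The planes containing $L$ cut out a conic
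bundle $z/w:Y\to\bP^1$, whose fiber at infinity is $C$. Put
\[
x_0=27z-21,\qquad y_0=19z+3.
\]
Expanding, we find
\begin{equation}\label{eq:section}
(z+1)x_0^2-2(z-1)y_0^2=7z^3+89z^2-483z+459=F(z).
\end{equation}
So $x=x_0$, $y=y_0$ defines a line $\sigma\subset Y$ over $\Q$, with
$\sigma\cdot C=1$ and $\sigma\cdot L=0$.

The conic bundle has five singular fibers $\ell_i+\ell_i'$. We label their
components so that $\sigma\cdot\ell_i=1$ and $\sigma\cdot\ell'_i=0$. In affine
coordinates they are as follows.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c}
i&z&\ell_i&\ell_i'&\omega_i\\\hline
1&1&x=6&x=-6&-1\\
2&-1&y=-16&y=16&1\\
3&3&x=y&x=-y&(1+\sqrt2)/(1-\sqrt2)\\
4&-17&2x=3y&2x=-3y&(3+2\sqrt2)/(3-2\sqrt2)\\
5&9/7&2x=y&2x=-y&(1+2\sqrt2)/(1-2\sqrt2)
\end{array}
\]
The last column is explained below. The bisection $L$, the fiber $C$ and the
lines $\ell'_1,\dots,\ell'_5$ form a basis of $\Pic(Y_{\Qbar})\otimes\Q$. In
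particular, the invariants of \cite{BW} are $\rho_U=5$ and $b=2$.

\subsection{Periods}
The functions
\[
\lambda_L=\frac{x+\sqrt2y}{x-\sqrt2y},\qquad
\lambda_C=\frac{x+\sqrt2y}{z}=\frac{7z}{x-\sqrt2y}
\]
identify $L$ and $C$, respectively, with $\bP^1$. Both have their zero at one
node $N_0$ of $D$ and their pole at the other node $N_\infty$. The table gives
\[
\lambda_L(\ell_i\cap L)=\omega_i,\qquad\lambda_L(\ell_i'\cap L)=\omega_i^{-1}.
\]

The \emph{period} of a divisor class orthogonal to $L$ and $C$ is its restriction
to $D$, viewed in $\Pic^0(D)\simeq\Gm$; see \cite{Lo,GHK}. We need only the
following standard formula, which says that a principal divisor has trivial
period.

\begin{lem}\label{lem:period}
Let $A$ be a principal divisor on $Y$ whose support avoids the nodes of $D$.
Write $A|_D=\sum n_PP$. Then
\[
\prod_{P\in C}\lambda_C(P)^{n_P}=\prod_{P\in L}\lambda_L(P)^{n_P}.
\]
\end{lem}

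\begin{proof}
Let $A=\operatorname{div}f$. Then $f$ is a unit at both nodes. Its restriction to
$L$ is a constant multiple of $\prod_{P\in L}(\lambda_L-\lambda_L(P))^{n_P}$,
where $\sum_{P\in L}n_P=0$. Hence the right-hand side equals
$f(N_0)/f(N_\infty)$. The same computation applies to $C$.
\end{proof}

\begin{prop}\label{prop:lines}
Only finitely many $\bA^1$-curves on $U$ are defined over $\Q$.
\end{prop}

\begin{proof}
The planes through $L$, $\ell_5'$ and $\ell_5$ cut out three conic bundles on
$Y$, with fiber classes $C$, $L+\ell_5$ and $L+\ell_5'$. Each class has
intersection number $2$ with the reduced curve $D$. So all but finitely many
fibers are irreducible and meet $D$ in two distinct points. The closure
$\Gamma\subset Y$ of an $\bA^1$-curve meets $D$ in a single point $P$. It
therefore suffices to show that $\Gamma$ has degree zero on one of these three
classes whenever it is defined over $\Q$.

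In that case $P$ is a rational point, so it is not a node of $D$. If $P\in L$,
then $\Gamma\cdot C=0$ and we are done. Suppose that $P\in C$. Then
$\Gamma\cdot L=0$. Put $m=\Gamma\cdot C>0$ and $e_i=\Gamma\cdot\ell_i'$. We have
$\Gamma\cdot\ell_i=m-e_i$ and $0\le e_i\le m$. The divisor
\[
A=2\Gamma-2m\sigma-\sum_{i=1}^5e_i(\ell_i-\ell_i')
\]
has degree zero on $L$, on $C$ and on each $\ell'_i$. It is thus numerically
trivial, and hence principal since $Y$ is a smooth cubic surface. Lemma
\ref{lem:period} gives
\begin{equation}\label{eq:period}
\left(\frac{\lambda_C(P)}{\lambda_C(\sigma\cap C)}\right)^{2m}
=\prod_{i=1}^5\omega_i^{-2e_i}.
\end{equation}
The fraction on the left belongs to $\Q(\sqrt2)^*$, because both points are
rational.

The numbers $\omega_1,\dots,\omega_4$ are units of $\Z[\sqrt2]$. The numbers
$1\pm2\sqrt2$ generate the two distinct primes above $7$, so $\omega_5$ has
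valuation $1$ at $(1+2\sqrt2)$. Taking this valuation in \eqref{eq:period}, we
find that $m$ divides $e_5$. Therefore $e_5=0$ or $e_5=m$. This means that
$\Gamma\cdot(L+\ell_5')=0$ or $\Gamma\cdot(L+\ell_5)=0$.
\end{proof}

\section{The Pell Surface}\label{sec:pell}

Put $\Delta=2(z^2-1)$, and let $V\subset\bA^3$ be the surface
\[
u^2-\Delta v^2=1
\]
with coordinates $(u,v,z)$. Multiplication of the expressions $u+v\sqrt\Delta$
makes $V$ a commutative group scheme over the $z$-line. Over $\Q$ it is smooth.
Its geometric fibers are $\Gm$ for $z\ne\pm1$, and $\{\pm1\}\times\mathbb G_a$
for $z=\pm1$. In particular, $V$ is a smooth geometrically integral surface.

Let $[n]:V\to V$ be the $n$-th power map. It is given by polynomials with integer
coefficients. Over $\Q$ it has degree $n$, and it is \'etale because it is
\'etale on each fiber. For odd $n$ it is surjective.

\begin{lem}\label{lem:g}
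The formulas
\[
x=x_0u+2(z-1)y_0v,\qquad y=y_0u+(z+1)x_0v
\]
define a birational morphism $g:V\to U$ which preserves $z$ and has integer
coefficients. It is an isomorphism over $\{F(z)\neq0\}$.
\end{lem}

\begin{proof}
By \eqref{eq:section}, this linear substitution has determinant $F(z)$ and
satisfies
\[
(z+1)x^2-2(z-1)y^2=F(z)(u^2-\Delta v^2).\qedhere
\]
\end{proof}

The coordinate $v$ gives a second fibration on $V$. For an integer $t\ge1$, its
fiber $C_t=\{v=t\}$ is the conic
\begin{equation}\label{eq:Ct}
u^2-2t^2z^2=1-2t^2,
\end{equation}
which is isomorphic to $\Gm$ over $\Qbar$. The points at infinity of all these
conics are defined over the same field $\Q(\sqrt2)$.

\begin{lem}\label{lem:sc}
The surfaces $V$ and $U$ are simply connected.
\end{lem}

\begin{proof}
The two equations
\[
u\pm\sqrt2\,zv=s^{\pm1}(1\pm\sqrt2\,v)
\]
define a birational morphism from the torus with coordinates $(s,v)$ to
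$V_{\bC}$. The fundamental group of the torus is generated by a loop in $\{s=1\}$
and a loop in $\{v=-1/\sqrt2\}$. Their images lie on the affine lines
$\{u=z=1\}$ and $\{u=z,\ v=-1/\sqrt2\}$ of $V$, so they are null-homotopic. Apply
Lemma \ref{lem:pi1} to this morphism, and then to $g$.
\end{proof}

\begin{cons}[Special points]\label{cons:special}
Let $\varepsilon=3+2\sqrt2$ and write $\varepsilon^m=a_m+b_m\sqrt2$. For positive
integers $m,t$ with $t\mid b_m$, define
\[
P(m,t)=(u,v,z)=\Bigl(a_m+2tb_m,\ t,\ a_m+\frac{b_m}t\Bigr).
\]
Then $u+\sqrt2\,tz=\varepsilon^m(1+\sqrt2\,t)$. Taking norms gives \eqref{eq:Ct},
so $P(m,t)\in V(\Z)$. We call these points \emph{special}. They satisfy
\begin{equation}\label{eq:height}
z\ge4,\qquad |P(m,t)|\le a_m^2+2b_m^2\le\varepsilon^{2m}.
\end{equation}
Every conic $C_t$ contains infinitely many special points. Indeed, we may take
for $m$ any multiple of the order of $\varepsilon$ in $(\Z[\sqrt2]/t)^*$.
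\end{cons}

\section{Moving Points off a Thin Set}\label{sec:thin}

The special points themselves form a thin set. We now show that the union of
their images under the maps $[n]$ does not. The geometric input is the following
lemma.

\begin{lem}\label{lem:horizontal}
Let $R\subset V_{\Qbar}$ be a nonempty closed curve and let $n\ge3$ be odd. Then
$v$ is non-constant on some irreducible component of $[n]^{-1}(R)$.
\end{lem}

\begin{proof}
Since $[n]$ is \'etale and surjective, $R'=[n]^{-1}(R)$ is a nonempty curve.
Suppose that $v$ takes finitely many values on $R'$. Let $(u,v,z)\in R'$ be a
point with $\Delta\ne0$, and choose $\delta$ with $\delta^2=\Delta$. If $\zeta$
is a primitive $n$-th root of unity, then
\[
\Bigl(\frac{\zeta+\zeta^{-1}}2,\ \frac{\zeta-\zeta^{-1}}{2\delta},\ z\Bigr)
\]
is an $n$-torsion point in the same fiber. Its product with $(u,v,z)$ lies in
$R'$ and has second coordinate
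\[
\frac{\zeta+\zeta^{-1}}2\,v+\frac{\zeta-\zeta^{-1}}2\cdot\frac u\delta .
\]
Since $\zeta\ne\zeta^{-1}$, there are only finitely many possibilities for
$u/\delta$. But $u^2/\delta^2=v^2+1/\Delta$. Hence $z$ also takes finitely many
values on $R'$, and then so does $u$. This is impossible on a curve.
\end{proof}

We use Siegel's theorem in the following form; see \cite[Chapter 7]{SeMW}. Let a
smooth affine curve over a number field be embedded as a closed subset of an
affine space. If all its geometric components have negative Euler characteristic,
then it has finitely many $S$-integral points for every finite $S$.

\begin{prop}\label{prop:notthin}
The set of all points $[n]P$, with $n$ an odd prime and $P$ special, is not thin
in $V(\Q)$.
\end{prop}

\begin{proof}
Suppose that it is contained in $Z_0(\Q)\cup\bigcup_i\pi_i(W_i(\Q))$, as in the
definition of a thin set. After enlarging $Z_0$, we may replace $W_i$ by the
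normalization of $V$ in $\Q(W_i)$, so that $\pi_i$ is finite. A normal integral
variety with a rational point is geometrically integral. So we may discard every
$W_i$ that is not geometrically integral. By Lemma \ref{lem:sc} and purity, the
branch locus $R_i\subset V$ of $\pi_i$ is then a nonempty curve.

Choose an odd prime $n$ larger than every $\deg\pi_i$. Let $\pi_i':W_i'\to V$ be
the base change of $\pi_i$ by $[n]$. It is finite, with branch locus
$[n]^{-1}(R_i)$. The surface $W_i'$ is \'etale over $W_i$, so it is normal and
each of its components dominates $W_i$. Field extensions of the coprime degrees
$n$ and $\deg\pi_i$ are linearly disjoint. Hence $W'_i$ is integral.

Consider the generic fiber of $v\circ\pi_i':W_i'\to\bA^1$. It is a smooth
integral curve over $\Q(v)$. By Lemma \ref{lem:horizontal}, it is ramified over
the generic fiber of $v:V\to\bA^1$. Its geometric components are conjugate over
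$\Q(v)$, so each of them is ramified. Pass to a finite cover of a dense open
subset of $\bA^1$ over which these components, and a ramification point on each,
are defined. After shrinking the open subset, the components are disjoint smooth
families with geometrically irreducible fibers. We conclude that, for all but
finitely many integers $t\ge1$, the curve $W'_{i,t}=\pi_i'^{-1}(C_t)$ is smooth
and each of its geometric components is a ramified finite cover of $C_t$.

Fix $t$ with this property for every $i$, and such that
$C_t\not\subset[n]^{-1}(Z_0)$. Since $C_t$ has Euler characteristic zero, every
geometric component of $W'_{i,t}$ has negative Euler characteristic. The map
$W'_{i,t}\to C_t$ is finite. Hence the rational points of $W'_{i,t}$ above
integer points of $C_t$ are $S$-integral for one fixed finite set $S$. By
Siegel's theorem there are finitely many of them.

As $C_t$ contains infinitely many special points, some special point $P\in C_t$
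lies neither in $[n]^{-1}(Z_0)$ nor in any $\pi'_i(W'_i(\Q))$. Then $[n]P$ lies
neither in $Z_0$ nor in any $\pi_i(W_i(\Q))$. This is a contradiction.
\end{proof}

Next we pass from one point to a congruence class, by a standard argument from
the theory of Hilbert irreducibility.

\begin{prop}\label{prop:class}
Let $Z\subset V(\Q)$ be thin. There are an odd prime $n$, a special point $P_0$
and an integer $M\ge1$ such that
\[
[n]P\notin Z\quad\text{for all }P\in V(\Z)\text{ with }P\equiv P_0\pmod M.
\]
\end{prop}

\begin{proof}
Put $\Z[V]=\Z[u,v,z]/(u^2-\Delta v^2-1)$. Choose primitive elements for the
function fields of the covers defining $Z$, and clear denominators. We obtain a
nonzero $p_0\in\Z[V]$ and monic polynomials $p_1,\dots,p_r\in\Z[V][T]$, each
irreducible over $\Q(V)$ of degree at least $2$, with the following property. For
every $Q\in Z$, either $p_0(Q)=0$ or some $p_i(Q,T)$ with $i\ge1$ has a rational
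root.

An irreducible polynomial over $\Q(V)$ has irreducible specializations outside a
thin set \cite[\S3.3]{SeG}. So Proposition \ref{prop:notthin} gives $n$ and $P_0$
such that, at $Q_0=[n]P_0$, we have $p_0(Q_0)\neq0$ and every $p_i(Q_0,T)$ is
irreducible over $\Q$.

By the theorems of Jordan and Chebotarev, an irreducible integer polynomial of
degree at least $2$ has no root modulo infinitely many primes \cite{SeJ}. Choose
one such prime for each $p_i(Q_0,T)$, and one prime not dividing $p_0(Q_0)$. Let
$M$ be their product.

If $P\equiv P_0\pmod M$, then $Q=[n]P$ is congruent to $Q_0$ modulo $M$. Thus
$p_0(Q)\ne0$, and none of the monic polynomials $p_i(Q,T)$ has an integer root.
Hence $Q\notin Z$.
\end{proof}

\section{Counting Special Points}\label{sec:count}

We write $\varphi$ for Euler's function.

\begin{prop}\label{prop:count}
Let $P_0=P(m_0,t_0)$ be a special point and let $M\ge1$. There are an integer $N$
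and a constant $c$ such that, for every positive integer $k$ coprime to $N$, at
least
\[
2^{\lfloor(\tau(k)-1)/\varphi(M)^2\rfloor}
\]
special points $P$ satisfy $P\equiv P_0\pmod M$ and $\log|P|\le ck^2$.
\end{prop}

\begin{proof}
Let $e$ be the order of $\varepsilon$ in $(\Z[\sqrt2]/Mt_0)^*$, and put $N=2Me$.
Given $k$ coprime to $N$, choose $q$ with $k<q\le k+e$ and $qk\equiv1\pmod e$.
Put
\[
\alpha=\varepsilon^{m_0q},\qquad m=m_0qk.
\]
Then $\alpha>2^{k+1}$ and $m\equiv m_0\pmod e$.

For each divisor $d>1$ of $k$, let
\[
\gamma_d=\alpha^{-\varphi(d)}\Phi_d(\alpha^2).
\]
The conjugate of $\alpha$ is $\alpha^{-1}$, and $\Phi_d$ is a reciprocal
polynomial. So $\gamma_d$ is a positive rational integer. Moreover,
\[
\prod_{d\mid k,\ d>1}\gamma_d=\frac{\alpha^k-\alpha^{-k}}{\alpha-\alpha^{-1}}
=\frac{b_m}{b_{m_0q}}.
\]
For a set $I$ of divisors $d>1$ of $k$, put $\gamma_I=\prod_{d\in I}\gamma_d$.
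Since $t_0\mid b_{m_0}\mid b_{m_0q}$, we have $t_0\gamma_I\mid b_m$. Thus
$P_I=P(m,t_0\gamma_I)$ is a special point.

The integer $\gamma_I$ is the value at $\alpha$ of the Laurent polynomial
$T^{-\deg f_I}f_I(T^2)$. By Lemma \ref{lem:distinct}, the points $P_I$ are
pairwise distinct. By \eqref{eq:height},
\[
\log|P_I|\le2m\log\varepsilon\le ck^2,\qquad c=2m_0(1+e)\log\varepsilon.
\]

We claim that each $\gamma_d$ is coprime to $M$. Otherwise $\alpha^2$ is a root
of $\Phi_d$ modulo a prime of $\Z[\sqrt2]$ dividing $M$. The residue
characteristic does not divide $d$, so $\alpha^2$ has order exactly $d$ in the
residue field. This order divides $e$, which is impossible since $d>1$ is coprime
to $e$.

At least $(\tau(k)-1)/\varphi(M)$ of the numbers $\gamma_d$ therefore lie in one
class of $(\Z/M)^*$. From their indices, select
$\lfloor(\tau(k)-1)/\varphi(M)^2\rfloor$ disjoint blocks of $\varphi(M)$ elements
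each. If $I$ is any union of blocks, then $\gamma_I\equiv1\pmod M$.

Finally, $m\equiv m_0\pmod e$ gives $a_m\equiv a_{m_0}$ and $b_m\equiv b_{m_0}$
modulo $Mt_0$. So for every union of blocks $I$ we have
\[
t_0\gamma_I\equiv t_0,\qquad
\frac{b_m}{t_0\gamma_I}\equiv\frac{b_m}{t_0}\equiv\frac{b_{m_0}}{t_0}\pmod M.
\]
By Construction \ref{cons:special}, it follows that $P_I\equiv P_0\pmod M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from the description of $D$ in Section \ref{sec:periods} and
Lemmas \ref{lem:smooth} and \ref{lem:sc}. Part (2) is Proposition
\ref{prop:lines}.

For (3), let $Z\subset U(\Q)$ be thin. Since $g$ is birational, the preimage of
$Z$ in $V(\Q)$ is thin. Proposition \ref{prop:class} gives $n$, $P_0$ and $M$
such that $g\circ[n]$ maps every special point congruent to $P_0$ modulo $M$ into
$U(\Z)\setminus Z$.

Special points have $z\ge4$, so $\Delta F(z)\neq0$ at each of them. By Lemma
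\ref{lem:g}, the map $g\circ[n]$ is therefore at most $n$-to-one on special
points. It is a fixed polynomial map, so it multiplies their logarithmic heights
by at most a constant. Proposition \ref{prop:count} now gives $N$ and $c'$ such
that, for every $k$ coprime to $N$,
\[
\#\{P\in U(\Z)\setminus Z:\ |P|\le\exp(c'k^2)\}
\ge\frac1n\,2^{\lfloor(\tau(k)-1)/\varphi(M)^2\rfloor}.
\]
Choose $k$ by Lemma \ref{lem:k}, with $A=\max\{c',2\varphi(M)^2\}$. Then
$\exp(c'k^2)\le B$, and the right-hand side is at least
$\cE(B)^{2\log2}/(4n)$. Since $2\log 2>1$, this exceeds $\cE(B)$ for all
sufficiently large $B$.
\end{proof}

\end{document}
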